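\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\real}{\mathbb{R}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calM}{\mathcal{M}}

\begin{document}
\title{On Polynomials That Are Always\\ Freely Infinitely Divisible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free commutator is known to preserve free infinite divisibility. We show that it also creates it: there are nonconstant noncommutative polynomials whose law is freely infinitely divisible for all free selfadjoint inputs, with no assumption on their distributions. Four variables suffice.

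For a product $x$ of $m$ commutators in distinct free variables, $x^*x$ has this property if and only if $m\geq 6$, and $x+x^*$ has it if and only if $m\geq 9$. We also classify the multilinear Lie monomials with this property. The least possible degree is thirteen.

The freely infinitely divisible laws are exactly the weak limits of the laws of polynomials with this property.
\end{abstract}

\section{Introduction}

A probability measure is infinitely divisible when it is the law of a L\'evy process at time one. In classical probability no nonconstant polynomial in independent variables has such a law for all inputs, because a bounded infinitely divisible variable is constant. In free probability this obstruction is absent, as the semicircle and Marchenko--Pastur laws show.

Free infinite divisibility also survives several nonlinear operations. Arizmendi, Hasebe and Sakuma \cite{AHS} proved that the laws of free subordinators, the \emph{free regular} measures, form a semigroup under free multiplicative convolution. They showed that squares of symmetric freely infinitely divisible variables are free regular. Using the formula of Nica and Speicher \cite{NS98}, they deduced that
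\[
[a,b]:=i(ab-ba)
\]
is freely infinitely divisible whenever the free variables $a$ and $b$ are, and they asked which other polynomials preserve this property. Ejsmont and Lehner \cite{EL17,EL21} found families of quadratic forms that do, including sums of commutators. Related results for commutators with a semicircular variable are in \cite{PS}, and for $R$-diagonal elements in \cite{KPZ}.

In these preservation theorems the infinite divisibility of the output comes from that of the inputs. It can also appear in a limit, as in some examples of repeated commutators in \cite[Application 1.7]{NS98}. Our purpose is to show that neither an assumption on the inputs nor a limit is needed. For instance, let $a,b,c,d$ be any free selfadjoint variables and put $x=[a,b][c,d]$. Then
\[
(x^3)^*x^3\qquad\text{and}\qquad x^5+(x^5)^*
\]
are freely infinitely divisible, and neither exponent can be lowered. We determine exactly when this happens for products of commutators and for iterated commutators. We do not classify all polynomials with this property.

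The proofs rest on a substitution principle. The law of a commutator depends only on the even free cumulants of its entries, but these need not be the cumulants of a probability measure \cite[Remark 1.12]{NS98}. We show that, after a quadratic change of variable, they are encoded by the $S$-transform of a probability measure on $[0,\infty)$. Replacing a projection of trace $1/2$ by an arbitrary variable then amounts to composing a cumulant transform with a subordination function, provided that the transform takes values in a certain half-plane. This half-plane condition is also necessary.

The main theorems are stated in Section 2, and Section 3 collects the known results that we use. Section 4 proves the substitution principle and its converse. Section 5 treats products of commutators and Section 6 iterated commutators. Section 7 contains examples and open problems.

\section{Main results}

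We write $I^\boxplus$ for the class of freely infinitely divisible laws and $I^\boxplus_{r+}$ for the free regular ones. A \emph{variable} is a selfadjoint operator, possibly unbounded, affiliated with a tracial $W^*$-probability space. We call a selfadjoint polynomial $P\in\comp\langle X_1,\dots,X_n\rangle$ \textbf{universal} if the law of $P(a_1,\dots,a_n)$ belongs to $I^\boxplus$ for all free variables $a_1,\dots,a_n$.

The first theorem concerns products. The same commutator may occur several times, so it covers the examples in four variables given above.

\begin{theorem}\label{products}
Put $C_j=[X_{2j-1},X_{2j}]$ and let $W=C_{j_1}C_{j_2}\cdots C_{j_m}$, where $m\geq1$ and consecutive indices are different.
\begin{enumerate}[{\rm (1)}]
\item $W^*W$ is universal if and only if $m\geq 6$. In this case its law is always free regular, and $W^*YW$ is universal as well, where $Y$ is a new indeterminate.
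\item Suppose that $j_1\neq j_m$ or that $W=W^*$. Then $W+W^*$ is universal if and only if $m\geq 9$.
\end{enumerate}
\end{theorem}

By a \emph{Lie monomial} of degree $n\geq2$ we mean an iterated bracket $L$ in which each of $X_1,\dots,X_n$ occurs exactly once. The \emph{depth} of an indeterminate, or of a bracket, is the number of brackets that strictly enclose it. Let $n_j$ be the number of brackets of depth $j$, so that $n_0=1$. On the upper half-plane $\comp_+$ define
\[
h_L(w)=\arg w+\sum_{j\geq1}(n_{j-1}-n_j)\arg(w+2^j),
\]
with all arguments in $(0,\pi)$. This function is positive near the origin. Let $D_L$ be the connected component of $\{h_L>0\}$ that contains the points of $\comp_+$ near the origin.

\begin{theorem}\label{lie}
For a Lie monomial $L$ the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $L$ is universal.
\item The law of $L(p_1,\dots,p_n)$ is in $I^\boxplus$ for all free projections $p_1,\dots,p_n$.
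\item Every indeterminate has depth at least $3$, and $D_L\subset\{\Re w>-4\}$.
\end{enumerate}
These conditions hold whenever $n_2=4$ and $n_3\geq5$. They never hold in degree at most $12$, and in degree $13$ they hold if and only if $(n_0,n_1,n_2,n_3)=(1,2,4,5)$.
\end{theorem}

For a single commutator we find all compactly supported laws that make an assumption on the other entry unnecessary. Let $\mu\square\nu$ be the law of $[a,b]$ for free $a,b$ with laws $\mu,\nu$. Let $\widetilde\mu$ be the reflection of $\mu$, and let $\calC_\mu$ be its free cumulant transform.

\begin{theorem}\label{single}
For a compactly supported probability measure $\mu$ the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\mu\square\nu\in I^\boxplus$ for every probability measure $\nu$ on $\real$.
\item $\mu\square\nu\in I^\boxplus$ for every probability measure $\nu$ on $\{0,1\}$.
\item $\mu\boxplus\widetilde\mu\in I^\boxplus$, and $\Re\,\calC_{\mu\boxplus\widetilde\mu}>-1$ on the lower half-plane.
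\end{enumerate}
\end{theorem}

Finally, universal polynomials characterize free infinite divisibility.

\begin{corollary}\label{closure}
$I^\boxplus$ is the weak closure of the set of laws of universal polynomials in free variables.
\end{corollary}

\section{Preliminaries}

All measures in Sections 3.1--3.3 are compactly supported. If $f$ is analytic at $0$, with $f(0)=0\neq f'(0)$, then $f^{-1}$ denotes its local inverse under composition. Identities involving such inverses or $S$-transforms are understood near $0$.

\subsection{Analytic tools for free convolutions}

The Cauchy transform of $\mu$ is $G_\mu(z)=\int(z-t)^{-1}\mu(dt)$. Its reciprocal has the form
\begin{equation}\label{nev}
F_\mu(z)=z-\kappa_1(\mu)-\int_\real\frac{\tau(dt)}{z-t}
\end{equation}
for a finite positive measure $\tau$. The free cumulant transform $\calC_\mu(z)=\sum_{n\geq1}\kappa_n(\mu)z^n$ is additive under $\boxplus$ and satisfies $\calC_\mu(G_\mu(z))=zG_\mu(z)-1$ near infinity.

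Let $\calM_c^+$ be the set of compactly supported probability measures on $[0,\infty)$ other than $\delta_0$, and put $\Omega=\comp\setminus[0,\infty)$. For $\rho\in\calM_c^+$ let
\[
\Psi_\rho(z)=\int\frac{tz}{1-tz}\,\rho(dt),\qquad S_\rho(w)=\frac{1+w}{w}\Psi_\rho^{-1}(w).
\]
Then $S_{\lambda\boxtimes\rho}=S_\lambda S_\rho$ and $\calC_\rho^{-1}(w)=wS_\rho(w)$; see \cite{NS06}. We use the following subordination theorems \cite{Biane,BB}.

\begin{proposition}\label{subord}
\begin{enumerate}[{\rm (1)}]
\item For $\mu,\nu$ on $\real$ there are analytic maps $\omega_1,\omega_2:\comp_+\to\comp_+$ with
\[
F_{\mu\boxplus\nu}(z)=F_\mu(\omega_1(z))=F_\nu(\omega_2(z))=\omega_1(z)+\omega_2(z)-z.
\]
\item For $\lambda,\rho\in\calM_c^+$ there is an analytic map $\omega:\Omega\to\Omega$ with $\Psi_{\lambda\boxtimes\rho}=\Psi_\lambda\circ\omega$. It commutes with complex conjugation, maps $\comp_+$ into itself, and satisfies $\omega(0-)=0$.
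\end{enumerate}
\end{proposition}

In (2) we have $\omega=\Psi_\lambda^{-1}\circ\Psi_{\lambda\boxtimes\rho}$ near $0$, so $\omega$ is analytic there.

\subsection{Free infinite divisibility}

Let $\calP$ be the class of functions
\begin{equation}\label{pick}
R(z)=\int_{[0,\infty)}\frac{z}{1-tz}\,\sigma(dt),
\end{equation}
where $\sigma$ is a nonzero finite positive measure with compact support. By Nevanlinna's theorem applied to $R(1/z)$, these are exactly the functions that are analytic on $\Omega$ and at $0$, vanish at $0$, commute with conjugation, and map $\comp_+$ into itself. We say that a germ at $0$ belongs to $\calP$ if it extends to such a function. For $c>0$ put
\[
\calP_c=\{R\in\calP:\Re R>-c\text{ on }\Omega\},\qquad u_c(w)=\Big(1+\frac wc\Big)^2-1.
\]

\begin{lemma}\label{square}
If $R\in\calP$ and $R>-1$ on $(-\infty,0)$, then $R=\Psi_\lambda$ for some $\lambda\in\calM_c^+$. If $R\in\calP_c$, then $u_c\circ R=\Psi_\lambda$ for some $\lambda\in\calM_c^+$.
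\end{lemma}

\begin{proof}
In the first case, letting $z\to-\infty$ in \eqref{pick} gives $\int t^{-1}\sigma(dt)\leq1$. Take $\lambda(dt)=t^{-1}\sigma(dt)$ and put the remaining mass at $0$. In the second case, $1+R/c$ maps $\comp_+$ into the open first quadrant and is positive on $(-\infty,0)$. Hence the first case applies to $u_c\circ R$.
\end{proof}

By the free L\'evy--Khintchine formula \cite{BV}, a compactly supported $\mu$ is in $I^\boxplus$ if and only if
\begin{equation}\label{LK}
\calC_\mu(z)=\kappa_1(\mu)z+\int_\real\frac{z^2}{1-tz}\,\tau(dt)
\end{equation}
for a finite positive measure $\tau$ with compact support. For any $\mu$ put
\[
R_\mu(z)=\sum_{n\geq1}\kappa_{2n}(\mu)z^n .
\]
It follows from \eqref{LK} that \emph{a symmetric $\mu\neq\delta_0$ is in $I^\boxplus$ if and only if $R_\mu\in\calP$}; compare \cite[Theorem 12]{PAS}.

Let $\pi$ be the Marchenko--Pastur law of rate one. For any $\lambda$ the measure $\pi\boxtimes\lambda$ is the compound free Poisson law whose free cumulants are the moments of $\lambda$. It is in $I^\boxplus$, and in $I^\boxplus_{r+}$ if $\lambda\in\calM_c^+$ \cite{AHS}.

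\subsection{Even elements and commutators}

A variable is \emph{even} if its law is symmetric. We index transforms by variables as well as by their laws. The next result is due to Nica and Speicher \cite[Theorem 1.2 and Corollary 1.4]{NS98}.

\begin{proposition}\label{NS}
If $a,b$ are bounded, free and nonconstant, then $[a,b]$ is even and
\[
R_{[a,b]}^{-1}(w)=\frac{4\,R_a^{-1}(w/2)\,R_b^{-1}(w/2)}{w(w+2)}.
\]
\end{proposition}

We also need some facts from \cite[Lectures 11 and 15]{NS06}. A product $x$ of two or more free even variables is $R$-diagonal. This means that its only nonzero $*$-cumulants are the alternating ones of even length. If $\alpha_n$ is the alternating cumulant of length $2n$, then $x+x^*$ is even and $\kappa_{2n}(x+x^*)=2\alpha_n$. For an even variable $x$ put instead $\alpha_n=\kappa_{2n}(x)$.

In both cases $\kappa_n(x^*x)$ is the $n$th moment of the formal distribution with free cumulants $(\alpha_n)$. So for $x\neq0$ the series $A_x(z)=\sum_{n\geq1}\alpha_nz^n$ satisfies
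\begin{equation}\label{det}
A_x^{-1}(w)=(1+w)\,\calC_{x^*x}^{-1}(w)=w(1+w)S_{x^*x}(w).
\end{equation}

\subsection{Unbounded variables}\label{unb}

Put $a_j^{(N)}=a_j1_{[-N,N]}(a_j)$. For any polynomial $P$, the support projection of $P(a)-P(a^{(N)})$ has trace tending to zero. Thus, for selfadjoint $P$, the law of $P(a^{(N)})$ converges weakly to that of $P(a)$ \cite{BV}. The classes $I^\boxplus$ and $I^\boxplus_{r+}$ are weakly closed \cite{BV,AHS}, so it suffices to prove universality for bounded inputs.

The polynomials in Theorems \ref{products}--\ref{single} vanish when an input of a commutator is constant. We may therefore also assume that these inputs are nonconstant.

\section{A substitution principle}

\subsection{The square of a Cauchy transform}

\begin{proposition}\label{rho}
Let $\mu$ be compactly supported and not a point mass. There is a measure $\rho_\mu\in\calM_c^+$ such that $G_{\mu\boxplus\widetilde\mu}(z)^2=G_{\rho_\mu}(z^2)$. It satisfies
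\begin{equation}\label{Rrho}
R_\mu^{-1}(w)=4w(1+w)\,S_{\rho_\mu}\big(4w(1+w)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu=\mu\boxplus\widetilde\mu$ and fix $z\in\comp_+$. Write $F=F_\nu(z)$, and write $\omega_1,\omega_2$ for the values at $z$ of the maps in Proposition \ref{subord}(1). By \eqref{nev},
\begin{equation}\label{two}
F=\omega_1-\kappa_1(\mu)-\int\frac{\tau(dt)}{\omega_1-t}=\omega_2+\kappa_1(\mu)-\int\frac{\tau(dt)}{\omega_2+t}.
\end{equation}
Take imaginary parts and use $F=\omega_1+\omega_2-z$ to get
\[
\int\frac{\tau(dt)}{|\omega_1-t|^2}<\frac{\Im\omega_2}{\Im\omega_1},\qquad
\int\frac{\tau(dt)}{|\omega_2+t|^2}<\frac{\Im\omega_1}{\Im\omega_2}.
\]
By the Cauchy--Schwarz inequality, the number
\[
J=\int\frac{\tau(dt)}{(\omega_1-t)(\omega_2+t)}
\]
satisfies $|J|<1$. Adding the two expressions in \eqref{two} gives $2F=(F+z)(1-J)$. Therefore
\[
\Re\big(zG_\nu(z)\big)=\Re\frac{1+J}{1-J}>0.
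\]

Let $\nu^2$ be the image of $\nu$ under $t\mapsto t^2$. Since $\nu$ is symmetric, $zG_\nu(z)=1+\Psi_{\nu^2}(z^{-2})$. The map $z\mapsto z^{-2}$ sends $\comp_+$ onto $\Omega$, so $\Psi_{\nu^2}\in\calP_1$. Lemma \ref{square} now gives $\rho_\mu\in\calM_c^+$ with
\[
1+\Psi_{\rho_\mu}(z^{-2})=z^2G_\nu(z)^2 .
\]
This is the first assertion.

For large $z$ put $w=R_\mu(G_\nu(z)^2)$. As $\calC_\nu(g)=2R_\mu(g^2)$, we have $zG_\nu(z)=1+2w$. Thus $v:=\Psi_{\rho_\mu}(z^{-2})$ equals $4w(1+w)$, and
\[
vS_{\rho_\mu}(v)=(1+v)z^{-2}=G_\nu(z)^2=R_\mu^{-1}(w).\qedhere
\]
\end{proof}

If $\mu$ is the law of a projection of trace $t\in(0,1)$, then \cite[Table 1]{NS98} gives
\[
R_\mu^{-1}(w)=\frac{w(1+w)(1+2w)^2}{w^2+w+t(1-t)}.
\]
Comparing with \eqref{Rrho}, we find
\begin{equation}\label{proj}
S_{\rho_\mu}(v)=\frac{1+v}{p+v},\qquad p=4t(1-t).
\end{equation}
In particular $S_{\rho_\mu}=1$ when $t=1/2$.

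\subsection{Substitution and its converse}

\begin{proposition}\label{subst}
Let $R\in\calP_c$ and $\rho\in\calM_c^+$. Define the germ $\widehat R$ by
\[
\widehat R^{-1}(w)=R^{-1}(w)\,S_\rho(u_c(w)).
\]
Then $\widehat R\in\calP$ and $\widehat R(\Omega)\subset R(\Omega)$.
\end{proposition}

\begin{proof}
By Lemma \ref{square}, $u_c\circ R=\Psi_\lambda$ with $\lambda\in\calM_c^+$. Let $\omega$ be the map of Proposition \ref{subord}(2). Then $R\circ\omega$ belongs to $\calP$ and maps $\Omega$ into $R(\Omega)$. Since $u_c\circ R\circ\omega=\Psi_{\lambda\boxtimes\rho}$, we have
\[
(R\circ\omega)^{-1}(w)=\Psi_{\lambda\boxtimes\rho}^{-1}(u_c(w))=\Psi_\lambda^{-1}(u_c(w))\,S_\rho(u_c(w))=R^{-1}(w)\,S_\rho(u_c(w)).
\]
Hence $\widehat R=R\circ\omega$.
\end{proof}

The half-plane condition is necessary, and the measures in \eqref{proj} already detect it.

\begin{proposition}\label{converse}
Let $R\in\calP$ and $c>0$. For $0<p\leq1$ define the germ $R_p$ by
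\[
R_p^{-1}(w)=R^{-1}(w)\,\frac{1+u_c(w)}{p+u_c(w)}.
\]
If $R_p\in\calP$ for all $p\in(0,1]$, then $R\in\calP_c$.
\end{proposition}

\begin{proof}
Write $u=u_c$. We have $R_1=R$ and $R_p'(0)=pR'(0)$, so \eqref{pick} gives
\begin{equation}\label{bound}
|R_p(z)|\leq\frac{pR'(0)}{|\Im(1/z)|},\qquad z\in\comp_+.
\end{equation}
By the implicit function theorem, $R_p(z)$ is jointly analytic near each point $(p,0)$. Together with \eqref{bound} and Vitali's theorem, this shows that $p\mapsto R_p$ is continuous for locally uniform convergence on $\comp_+$.

Differentiating $R_p(R_p^{-1}(w))=w$ in $p$ gives, for small $z$,
\begin{equation}\label{pde}
\partial_pR_p(z)=\frac{zR_p'(z)}{p+u(R_p(z))}.
\end{equation}
The polynomial $p+u$ has only real zeros. So the right side of \eqref{pde} is continuous on $(0,1]\times\comp_+$ and analytic in $z$. Integrate over a compact interval of values of $p$ and apply the identity theorem in $z$. It follows that $R_p(z)$ is of class $C^1$ and satisfies \eqref{pde} on all of $(0,1]\times\comp_+$.

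Suppose that $w_0=R(z_1)$ has real part $-c$ for some $z_1\in\comp_+$. Then $1+u(w_0)=-s$ with $s>0$. The points
\[
z_p=\frac{s}{s+1-p}\,z_1,\qquad 0<p\leq1,
\]
stay in a compact subset of $\comp_+$, and $dz_p/dp=-z_p/(p+u(w_0))$. By \eqref{pde}, the function $y(p)=R_p(z_p)$ satisfies
\[
y'(p)=z_pR_p'(z_p)\left(\frac1{p+u(y(p))}-\frac1{p+u(w_0)}\right)=b(p)\big(y(p)-w_0\big),
\]
where $b$ is continuous on $(0,1]$. Since $y(1)=w_0$, we get $y\equiv w_0$. But \eqref{bound} shows that $y(p)\to0$ as $p\to0$, a contradiction.

Thus $\Re R$ omits the value $-c$ on $\comp_+$. Since $R(0)=0$, it exceeds $-c$ there. By symmetry, continuity and the open mapping theorem, $\Re R>-c$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
All three conditions hold for point masses, so assume that $\mu$ is not one. Put $R(z)=2R_\mu(z/4)$. Since $\calC_{\mu\boxplus\widetilde\mu}(z)=R(4z^2)$, condition (iii) says that $R\in\calP_1$. For compactly supported $\nu$ other than a point mass, Propositions \ref{NS} and \ref{rho} give
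\[
R_{\mu\square\nu}^{-1}(w)=R^{-1}(w)\,S_{\rho_\nu}(u_1(w)).
\]
Hence (iii) implies (i), by Proposition \ref{subst} and Section \ref{unb}. Clearly (i) implies (ii). If (ii) holds, a projection of trace $1/2$ gives $R\in\calP$. Then \eqref{proj} and Proposition \ref{converse} give (iii).
\end{proof}

\section{Products of commutators}

\subsection{Inverses of rational functions}

When all inputs are projections of trace $1/2$, the transforms that we need are inverses of rational functions
\[
r(w)=Kw\prod_{j=1}^k(w+t_j)^{e_j}.
\]
Here $K>0$, $k\geq1$, $0<t_1<\dots<t_k$, and the $e_j$ are nonzero integers. The function
\[
h(w)=\arg w+\sum_{j=1}^ke_j\arg(w+t_j)
\]
is a bounded harmonic branch of $\arg r$ on $\comp_+$. It lies in $(0,\pi)$ near $0$ and tends to $\pi$ on $(-t_1,0)$. Let $D$ be the component of $\{h>0\}$ containing the points of $\comp_+$ near $0$. It also contains the points of $\comp_+$ sufficiently close to any point of $(-t_1,0)$.

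\begin{lemma}\label{region}
\begin{enumerate}[{\rm (1)}]
\item If $r^{-1}\in\calP$, then $r^{-1}(\comp_+)=D$.
\item Let $c>0$ and suppose that $e_j<0$ whenever $t_j\leq c$. If $D$ is bounded and contained in $\{\Re w>-c\}$, then $r^{-1}\in\calP_c$. This applies in particular if $h\leq0$ on the semicircle $|w|=c$.
\item If $r'>0$ on $[0,\infty)$ and $r(w)\to\infty$ as $w\to\infty$, then $r^{-1}\notin\calP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $R\in\calP$ extend the local inverse. Then $r(R(z))=z$ on $\Omega$, and by continuity $h(R(z))=\arg z$ on $\comp_+$. So $R(\comp_+)$ is an open subset of $D$. Suppose that $w\in D$ is a limit of points $R(z_n)$ with $z_n\in\comp_+$. Then $z_n\to r(w)\neq0$ and $\arg z_n\to h(w)>0$. Hence $r(w)\in\Omega$ and $w=R(r(w))$, which forces $r(w)\in\comp_+$. So $R(\comp_+)$ is also closed in $D$.

(2) The function $h$ tends to $0$ at the nonreal points of $\partial D$ and on $(0,\infty)$. At a point $-s$ with $0<s<c$ and $s\notin\{t_j\}$, it tends to $\pi(1+\sum_{t_j<s}e_j)\leq\pi$. The maximum principle for bounded harmonic functions allows finitely many exceptional boundary points, so $0<h<\pi$ in $D$.

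Thus $r$ maps $D$ into $\comp_+$ and $\partial D$ into $\real\cup\{\infty\}$, so $r:D\to\comp_+$ is proper. Its only zero in the compact set $\overline D$ is the simple zero at the origin. Small values therefore have one preimage, and $r$ is a conformal bijection from $D$ onto $\comp_+$. Let $R$ be its inverse.

Since $(-t_1,0)\subset\partial D$, we have $t_1\leq c$, and so $-t_1$ is a pole. Near each point of $(-t_1,0]$ the function $r$ maps the upper side into $\comp_+$, which implies $r'>0$ there. Hence $r$ maps $(-t_1,0]$ diffeomorphically onto $(-\infty,0]$. Its local inverses continue $R$ across $(-\infty,0]$ with real values, and reflection gives $R\in\calP_c$.

If $h\leq0$ on the semicircle, then the connected set $D$ lies in the disc $|w|<c$. This gives the last assertion.

(3) The local inverse continues analytically along $[0,\infty)$ with real values. If it had the form \eqref{pick}, Stieltjes inversion would show that $\sigma$ is concentrated at $0$. Then $r$ would be linear, which it is not.
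\end{proof}

We will use the following estimate on semicircles. For $t\geq1$ and $0<\theta<\pi$,
\begin{equation}\label{arg}
\arg(t+e^{i\theta})\leq\frac{\theta}{t+1},
\end{equation}
with equality for $t=1$. Indeed, the derivative of the left side is $\Re\big(e^{i\theta}/(t+e^{i\theta})\big)\leq 1/(t+1)$.

\subsection{Repeated factors}

The next lemma shows that repeated factors behave like free copies. For powers of an $R$-diagonal element, the corresponding formula for the law of $x^*x$ is due to Haagerup and Larsen \cite{HL}.

\begin{lemma}\label{words}
Let $c_1,c_2,\dots$ be bounded, free and even, and let $x=c_{j_1}\cdots c_{j_m}$ with consecutive indices different. Let $y=b_1\cdots b_m$, where the $b_k$ are free and $b_k$ has the law of $c_{j_k}$. Then $x^*x$ and $y^*y$ have the same law. If $j_1\neq j_m$, then $x$ and $y$ have the same $*$-moments.
\end{lemma}

\begin{proof}
Write out a word in $x$ and $x^*$. Each letter has a position $k\in\{1,\dots,m\}$ and a colour $j_k$. In the moment--cumulant formula, only noncrossing partitions whose blocks have even size and constant colour contribute. For the same word in $y$ and $y^*$, the blocks must have even size and constant position. A partition of the second kind has the same weight in both sums. So it suffices to show that every partition of the first kind is of the second kind.

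Regard the colours as the generators of a free product of groups of order two. The word then describes a walk on the Cayley tree of this group. The letters between two consecutive elements of a block form a union of blocks. Removing interval blocks one at a time shows that their product is the identity. Hence the two elements, which have the same colour, traverse the same edge.

For $(x^*x)^n$ the walk moves back and forth along a geodesic segment of length $m$. If $j_1\neq j_m$, the periodic repetition of $j_1\cdots j_m$ defines a geodesic line, and the walk of any word in $x,x^*$ stays on this line. In both cases the edge traversed by a letter determines its position.
\end{proof}

\subsection{Proof of Theorem \ref{products}}

Let $x=W(a_1,a_2,\dots)$, where the $a_j$ are bounded, free and nonconstant. The variables $c_j=[a_{2j-1},a_{2j}]$ are free and even. By Propositions \ref{NS} and \ref{rho} and by \eqref{det},
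\[
S_{c_j^2}(w)=4\,\frac{w+2}{w+1}\,S_{\rho_{a_{2j-1}}}(u_1(w))\,S_{\rho_{a_{2j}}}(u_1(w)).
\]
By Lemma \ref{words} and traciality, the law of $x^*x$ is the free multiplicative convolution of the laws of $c_{j_1}^2,\dots,c_{j_m}^2$. For $\varepsilon\in\{0,1\}$ put
\[
r_\varepsilon(w)=4^m\,\frac{w(w+2)^m}{(w+1)^{m-\varepsilon}}.
\]
We obtain
\begin{equation}\label{prodform}
\calC_{x^*x}^{-1}(w)=r_0(w)\,S_\rho(u_1(w)),
\end{equation}
where $\rho\in\calM_c^+$ is the free multiplicative convolution of the $2m$ measures $\rho_{a_j}$ that occur, counted with repetitions.

Under the assumption of part (2), there are two cases. If $j_1\neq j_m$, then $x$ is $R$-diagonal by Lemma \ref{words}. If $W=W^*$, then $m$ is odd, and $x$ is even because changing the signs of all the $c_j$ preserves their joint law. In either case $x+x^*$ is even, and it is freely infinitely divisible if and only if $A_x\in\calP$. By \eqref{det},
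\begin{equation}\label{prodform2}
A_x^{-1}(w)=r_1(w)\,S_\rho(u_1(w)).
\end{equation}

\emph{Sufficiency.} By \eqref{arg}, the function $h$ attached to $r_\varepsilon$ satisfies
\[
h(e^{i\theta})\leq\theta+\frac{m\theta}3-\frac{(m-\varepsilon)\theta}2=\frac{(6+3\varepsilon-m)\theta}6 .
\]
For $m\geq6+3\varepsilon$, Lemma \ref{region}(2) gives $r_\varepsilon^{-1}\in\calP_1$. Apply Proposition \ref{subst} to \eqref{prodform} and \eqref{prodform2}. We find that $\calC_{x^*x}\in\calP_1$ for $m\geq6$, and that $A_x\in\calP_1$ for $m\geq9$. The second statement proves sufficiency in (2).

The first statement and Lemma \ref{square} give $\calC_{x^*x}=\Psi_\lambda$ with $\lambda\in\calM_c^+$. So $x^*x$ and $xx^*$ have the free regular law $\pi\boxtimes\lambda$. If a bounded variable $y$ with law $\mu_y$ is free from the $a_j$, then $x^*yx$ has the compound free Poisson law $\pi\boxtimes(\lambda\boxtimes\mu_y)$. This proves the positive assertions in (1).

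\emph{Necessity.} Let all the $a_j$ be projections of trace $1/2$, so that $S_\rho=1$. We have
\[
\frac{wr_\varepsilon'(w)}{r_\varepsilon(w)}=\frac{(1+\varepsilon)w^2+(3+2\varepsilon-m)w+2}{(w+1)(w+2)}.
\]
If $m\leq5+3\varepsilon$ and $w\geq0$, the numerator is at least $(1+\varepsilon)w^2-(2+\varepsilon)w+2$, which is positive. For $\varepsilon=1$ and $m\leq8$, Lemma \ref{region}(3) shows that $A_x\notin\calP$.

For $\varepsilon=0$ and $m\leq5$, the numerator equals $(w+1)(w+2)-mw$, so it is also positive on $(-1,0)$. Thus $r_0$ is a diffeomorphism from $(-1,\infty)$ onto $\real$, and $\calC_{x^*x}$ continues analytically along the whole real line with real values. If \eqref{LK} held, $\tau$ would be concentrated at $0$ and $\calC_{x^*x}$ would be a polynomial. This is impossible, because $\calC_{x^*x}$ vanishes at $0$ and tends to $-1$ at $-\infty$. \qed

\begin{proof}[Proof of Corollary \ref{closure}]
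One inclusion holds because $I^\boxplus$ is weakly closed. For the other, note that real affine combinations of universal polynomials in disjoint sets of indeterminates are universal. Finite free convolutions of point masses and real dilations of free Poisson laws are weakly dense in $I^\boxplus$. So it suffices to approximate a free Poisson law of any given rate $s>0$.

Take $W=C_1\cdots C_6$ and an integer $N>2s$. Evaluate $W^*W$ at free projections of trace $1/2$, except that the first has trace $t$ with $4t(1-t)=2s/N$. By \eqref{prodform} and \eqref{proj}, the sum of $N$ free copies has inverse cumulant transform
\[
r_0(w/N)\,\frac{1+u_1(w/N)}{2s/N+u_1(w/N)}\longrightarrow\frac{8^6\,w}{2(s+w)}\qquad(N\to\infty),
\]
uniformly near $0$. Hence its free cumulants converge to those of the free Poisson law with rate $s$ and jump size $2/8^6$. This law has compact support, so weak convergence follows.
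\end{proof}

\section{Iterated commutators}

Let $L$ be a Lie monomial of degree $n$. Let $d_i$ be the depth of $X_i$ and put $d=\min_id_i$. Define
\[
r_L(w)=2^{n+1}\,w\prod_{j\geq1}\Big(1+\frac w{2^j}\Big)^{n_{j-1}-n_j}.
\]
The function $h$ and the domain $D$ attached to $r_L$ in Section 5.1 are $h_L$ and $D_L$.

\begin{lemma}\label{lieform}
Let $a_1,\dots,a_n$ be bounded, free and nonconstant. Then $y=L(a_1,\dots,a_n)$ is even, and
\[
R_y^{-1}(w)=r_L(w)\prod_{i=1}^nS_{\rho_{a_i}}\big(u_{2^{d_i-1}}(w)\big).
\]
\end{lemma}

\begin{proof}
Put $T_a(w)=R_a^{-1}(w)/w$. Proposition \ref{NS} reads
\[
T_{[a,b]}(w)=\frac{T_a(w/2)\,T_b(w/2)}{2+w}.
\]
We iterate this, as in the treatment of higher commutators in \cite[Section 1]{NS98}, and get
\[
T_y(w)=\prod_{j\geq0}\big(2+2^{-j}w\big)^{-n_j}\prod_{i=1}^nT_{a_i}\big(2^{-d_i}w\big).
\]
By \eqref{Rrho}, the $i$th factor of the last product is $4(1+2^{-d_i}w)\,S_{\rho_{a_i}}(u_{2^{d_i-1}}(w))$. There are $n-1$ brackets in all, and $2n_{j-1}-n_j$ indeterminates of depth $j$. Collecting the factors gives the formula.
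\end{proof}

The condition $d\geq3$ is equivalent to $n_2=4$, and it implies $n_1=2$.

\begin{lemma}\label{disc}
If $n_2=4$ and $n_3\geq5$, then $D_L\subset\{|w|<4\}$.
\end{lemma}

\begin{proof}
Let $w=4e^{i\theta}$ with $0<\theta<\pi$, and put $\beta_j=\arg(w+2^j)$. The $\beta_j$ decrease with $j$, so
\[
h_L(w)=\theta+\beta_1-\sum_{j\geq1}n_j(\beta_j-\beta_{j+1})\leq\theta-\beta_1-2\beta_2-\beta_3+5\beta_4 .
\]
The identity $(w+2)(w+8)=w(10+8\cos\theta)$ gives $\beta_1+\beta_3=\theta$. By \eqref{arg}, $\beta_2=\theta/2$ and $\beta_4\leq\theta/5$. Hence $h_L\leq0$ on the semicircle.
\end{proof}

\begin{lemma}\label{small}
If $n_2=4$, $n_3\leq4$ and $n\leq13$, then $r_L^{-1}\notin\calP$.
\end{lemma}

\begin{proof}
Since $n=8+\sum_{j\geq3}n_j$, we have $\sum_{j\geq3}n_j\leq5$. For $w>0$ put
\[
\gamma_j=\frac w{w+2^j}-\frac w{w+2^{j+1}}=\Big(3+\frac w{2^j}+\frac{2^{j+1}}w\Big)^{-1}<\frac15 .
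\]
Then
\[
\frac{wr_L'(w)}{r_L(w)}=1+\frac w{w+2}-\sum_{j\geq1}n_j\gamma_j=\frac2{w+2}+\frac{2w^2}{(w+4)(w+8)}-\sum_{j\geq3}n_j\gamma_j .
\]
For $w\geq16$ the second term on the right exceeds $1$, so the expression is positive. For $0<w\leq16$ we have $\gamma_3\geq\gamma_4\geq\cdots$, so the last sum is at most $4\gamma_3+\gamma_4$. The expression is then at least
\[
\frac{2\,(w^4+19w^3-204w^2+128w+2048)}{(w+2)(w+4)(w+16)(w+32)}.
\]
The quartic equals $(w-5)^2(w^2+29w+61)+13w+523$, which is positive. Thus $r_L'>0$ on $[0,\infty)$. As $r_L$ grows like $w^2$, Lemma \ref{region}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
It is clear that (i) implies (ii).

Assume (ii). Projections of trace $1/2$ give $r_L^{-1}\in\calP$, by Lemma \ref{lieform}. Now vary the trace of one projection of depth $d$. By \eqref{proj} and Proposition \ref{converse}, $r_L^{-1}\in\calP_{2^{d-1}}$. Lemma \ref{region}(1) then gives
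\begin{equation}\label{half}
D_L\subset\{\Re w>-2^{d-1}\}.
\end{equation}
The closure of $D_L$ contains $(-2,0)$, so $d\neq1$. Hence $n_1=2$, and $r_L$ has a simple pole at $-2$, with $r_L(w)\to-\infty$ as $w\downarrow-2$. A small upper half-disc centred at $-2$ is therefore mapped into $\comp_+$, and $0<h_L<\pi$ on it. This half-disc lies in $D_L$, so \eqref{half} excludes $d=2$. If $d=3$, then \eqref{half} is condition (iii). If $d\geq4$, then $n_3=8$, and (iii) follows from Lemma \ref{disc}.

Assume (iii). At infinity,
\[
h_L(w)=2\arg w+O\big(\Im w/|w|^2\big).
\]
Since $\arg w\geq\Im w/|w|$, the function $h_L$ is positive on $\comp_+$ outside a large disc. That set is connected and meets $\{\Re w<-4\}$, so $D_L$ is disjoint from it and is bounded. The exponents of $r_L$ at $-2$ and $-4$ are $-1$ and $-2$. Hence $r_L^{-1}\in\calP_4$ by Lemma \ref{region}(2).

Now insert the $n$ factors of Lemma \ref{lieform} one at a time. Since $2^{d_i-1}\geq4$, Proposition \ref{subst} applies at each step. It does not enlarge the range, so the new function is again in $\calP_4$. We conclude that $R_y\in\calP_4$, and (i) follows from Section \ref{unb}.

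If $n_2=4$ and $n_3\geq5$, then Lemma \ref{disc} gives (iii). Conversely, let $L$ be universal of degree $n\leq13$. Then $n_2=4$ by (iii), and $n_3\geq5$ by Lemma \ref{small}. Since $n=8+\sum_{j\geq3}n_j$, we get $n=13$ and $n_3=5$.
\end{proof}

\section{Examples and future problems}

\begin{example}
Put $Q(a,b,c,d)=[[a,b],[c,d]]$. By Theorem \ref{lie}, the Lie monomial
\[
\Big[\big[Q(X_1,\dots,X_4),\,Q(X_5,\dots,X_8)\big],\ \big[[[X_9,X_{10}],X_{11}],\,[X_{12},X_{13}]\big]\Big]
\]
is universal and has the least possible degree. The balanced commutator of $2^k$ variables is universal if and only if $k\geq4$. The left-nested commutators $[\cdots[[X_1,X_2],X_3]\cdots,X_n]$ are never universal.
\end{example}

\begin{example}
Let $\mu$ be the compound free Poisson law with rate $1/2$ whose jump distribution is the arcsine law on $[-1,1]$. Then
\[
\calC_{\mu\boxplus\widetilde\mu}(z)=(1-z^2)^{-1/2}-1 .
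\]
By Theorem \ref{single}, $\mu\square\nu\in I^\boxplus$ for every $\nu$. The semicircle and Marchenko--Pastur laws do not have this property, since the real parts of $2z^2$ and $2z^2/(1-z^2)$ are unbounded below.
\end{example}

\begin{example}
Let $a,b,c,d$ be bounded and free. The proof of Theorem \ref{products} shows that for $k\geq5$ the $R$-diagonal element $([a,b][c,d])^k$ has a freely infinitely divisible symmetrized singular value distribution. It therefore belongs to the class of elements whose Brown measures are studied in \cite{KPZ}.
\end{example}

A nonconstant polynomial in one variable is never universal, because it can take a law with exactly two atoms. Theorem \ref{products} gives examples in four variables, and we have not settled the cases in between.

\begin{problem}
Is there a nonconstant universal polynomial in two or three variables?
\end{problem}

In Theorems \ref{products} and \ref{lie}, every failure of universality is detected by projections.

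\begin{problem}
Is a selfadjoint polynomial universal as soon as its law is in $I^\boxplus$ for all free inputs with two-point spectra?
\end{problem}

\end{document}
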